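\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Metastability for multiscale diffusions in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

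\begin{abstract}
We solve the Freidlin--Wentzell exit problem for small noise slow-fast systems whose fast component is a reversible diffusion in a random environment on $\R^k$ with finite range of dependence. Escape from an equilibrium takes so long that the fast component discovers highly atypical regions, and these can decide the exit time. Let $\epsilon$ be the noise parameter and $\delta$ the homogenization parameter. For almost every environment, the homogenized system gives the correct Arrhenius exponent when $\delta\ll\epsilon^{1+1/k}$, and this threshold is sharp. At the threshold we identify the exponent through a variational problem over environments and paths. Beyond it, under a stability condition, the exponent is that of the most favorable environment. If the environment alone can steer the system, the Arrhenius law is replaced by $\log\tau\sim C_*(\epsilon/\delta^2)^{k/(k+2)}$, and we identify $C_*$.
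\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how long a multiscale diffusion in a random environment takes to escape from a stable equilibrium. Without the environment the answer is the Arrhenius law of Freidlin and Wentzell \cite{FW}. The exit time $\tau$ from a domain satisfies $\epsilon\log\tau\to V$, where $V$ is the least action needed to reach the boundary. The law also suggests how to compute $\tau$: estimate the probability of escaping within a fixed time by an accelerated Monte Carlo method, and invert it. We show that in a random environment both the homogenized exponent and this recipe can be wrong, and we find the correct exponent.

We consider the process $(X,Y)\in\R^m\times\R^k$, started at $(0,0)$, that solves
\begin{equation}\label{Eq:Main}
\begin{aligned}
dX_t&=\Big[\frac{\epsilon}{\delta}b(Y_t,\gamma)+c(X_t,Y_t,\gamma)\Big]dt+\sqrt\epsilon\,\sigma(X_t,Y_t,\gamma)\,dW_t,\\
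dY_t&=\frac{\epsilon}{\delta^2}f(Y_t,\gamma)\,dt+\frac{\sqrt\epsilon}{\delta}\hat\sigma(Y_t,\gamma)\,dB_t .
\end{aligned}
\end{equation}
Here $W$ and $B$ are independent Wiener processes, $\gamma$ is the environment, and $\epsilon\downarrow0$ with $\epsilon/\delta\to\infty$. Let $\tau$ be the exit time of $X$ from a bounded domain $D$ that the homogenized flow attracts to the origin. Let $\bar V$ be the Arrhenius exponent of the homogenized system. The behavior of $\tau$ is governed by
\[
\kappa=\lim_{\epsilon\downarrow0}\epsilon\,(\epsilon/\delta)^k\in[0,\infty].
\]
We prove the following for almost every $\gamma$, both for $\tau$ and for its mean.
\begin{enumerate}
\item If $\kappa=\infty$, that is $\delta\ll\epsilon^{1+1/k}$, then $\epsilon\log\tau\to\bar V$.
\item If $0<\kappa<\infty$, then
\begin{equation}\label{Eq:Intro}
\epsilon\log\tau\to V_\kappa=\inf_A\max\Big\{\frac2k\kappa\,\cI(A),\ \kappa\,\cI(A)+V(H_A)\Big\}.
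\end{equation}
The infimum is over local modifications $A$ of the homogenized medium. The number $\cI(A)$ measures how rare $A$ is, and $V(H_A)$ is the exit cost in its presence.
\item If $\kappa=0$ and a stability condition holds, then $\epsilon\log\tau\to\inf_AV(H_A)$.
\item If $\kappa=0$ and atypical regions can push $X$ in every direction, then
\[
\log\tau\sim C_*(\epsilon/\delta^2)^{k/(k+2)}\ll1/\epsilon,
\]
with a constant $C_*\in(0,\infty)$ given by a variational formula.
\end{enumerate}
In the first three cases we also locate the exit point.

The mechanism is the following. Confining $Y$ to a region of diameter $\epsilon/\delta$ for unit time has probability $e^{-C/\epsilon}$, which is the order of any other large deviation of $X$. Such a region has atypical effective coefficients with probability $e^{-C(\epsilon/\delta)^k}$. When $\kappa>0$ there is no such region near the starting point, so fixed time horizons are described by the homogenized system. Before $X$ exits, however, $Y$ visits $e^{C/\epsilon}$ regions. The second term of (\ref{Eq:Intro}) counts the attempts made in regions of type $A$. The first term is the time needed to reach one of them, and it matters only for $k=1$.

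Systems of this kind are used as simplified models in chemical physics and climate science, where one needs to know whether homogenization preserves their rare events. For periodic coefficients, large deviations and importance sampling were developed in \cite{FS,DS,DSW}. For random environments, Spiliopoulos obtained a quenched large deviations principle \cite{S1} and a corrector-based importance sampling scheme \cite{S2}. Both concern a fixed time horizon. Metastability without fast scales is treated from the simulation viewpoint in \cite{DSZ}. Combining it with the multiscale setting is singled out as an important problem in \cite[Section 4]{S2} and is discussed again in \cite{S3}. Exit problems under averaging are understood when the fast motion is compact \cite[Chapter 7]{FW}, \cite{Kifer}, and there the effect described above cannot occur. We know of no earlier result on the exit time for (\ref{Eq:Main}). Our proofs do not use the results of \cite{S1,S2}.

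Several ideas come from other problems. The balance between confinement and the cost of the medium, with its exponent $k/(k+2)$, is due to Donsker and Varadhan \cite{DV}. The closest earlier work is on Brownian motion and random walk in random scenery \cite{AC,GKS}, which concerns the tail of one additive functional in a homogeneous space. The spatial localization of eigenvalues is taken from \cite{GK}. A passage from quenched to annealed behavior when exponentially many regions are sampled appears in \cite{BMR}. To price atypical regions we use a block argument similar to the one Verges \cite{Verges} uses in first passage percolation, applied to the subadditive quantities of \cite{DMM,AS}.

System (\ref{Eq:Main}) is the model of \cite{S2} with an autonomous fast motion and independent noises. It keeps the singular drift $\frac\epsilon\delta b$, and the coefficients may have arbitrary finite contrast. We assume in addition that $Y$ is reversible and that the environment has finite range of dependence. The case $Y=X/\delta$ is not covered.

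The paper is organized as follows. Section \ref{S:Env} describes the environment and the cost of atypical regions. Section \ref{S:Prelim} introduces the Hamiltonians and states the estimates on fixed time horizons. Section \ref{S:Main} contains the main results, Theorems \ref{T:Main} and \ref{T:Stretched}, and their proofs. Section \ref{S:Examples} gives two examples. The auxiliary results are proved in Appendix \ref{S:App}.

\section{Notation and description of the random environment}\label{S:Env}

The environment $\gamma$ has law $\nu$, and ``almost surely'' refers to $\nu$. The symbols $\PP$ and $\EE$ refer to the Wiener processes, with $\gamma$ fixed. Cubes are open and parallel to the axes, and distances in $\R^k$ are taken in the maximum norm. Constants $C,c_0,c_1$ may depend on objects fixed earlier in an argument, but never on $\epsilon$ or $\gamma$.

\begin{condition}\label{C:Env}
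There are a scalar field $\mu$, a symmetric $k\times k$ matrix field $a$ and an $m\times k$ matrix field $\beta$ with the following properties.
\begin{enumerate}
\item $\hat\sigma\hat\sigma^T=a/\mu$, $f=(2\mu)^{-1}\operatorname{div}a$ and $b=(2\mu)^{-1}\operatorname{div}\beta$.
\item $\mu,\hat\sigma,\beta$ are bounded in $C^2$. The functions $c,\sigma$ are bounded and Lipschitz in $(x,y)$. The fields $\mu$, $a$, $\sigma\sigma^T$ are uniformly positive. All bounds are deterministic.
\item The law of $y\mapsto(\mu,a,\beta,c(\cdot,y),\sigma(\cdot,y))$ is invariant under integer translations, and its restrictions to sets at distance more than $1$ are independent.
\end{enumerate}
\end{condition}

Thus $Y$ has generator $\frac{\epsilon}{\delta^2}\frac1{2\mu}\nabla\cdot a\nabla$. Since we stop at the exit from a bounded set, boundedness in $x$ is no restriction.

\begin{condition}\label{C:Scales}
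As $\epsilon\downarrow0$ we have $\epsilon/\delta\to\infty$, $\epsilon\log(\epsilon/\delta)\to0$ and $\epsilon(\epsilon/\delta)^k\to\kappa\in[0,\infty]$.
\end{condition}

We collect the coefficients at $y$ in $\bA(y)=(\sM,\mu,\mathsf u,\mathsf s)$, where
\[
\sM=\begin{pmatrix}a&\beta^T\\ \beta&K\,\Id\end{pmatrix},\qquad
\mathsf u(x)=\mu\,c(x,y),\qquad \mathsf s(x)=\mu\,\sigma\sigma^T(x,y)+K\,\Id .
\]
The constant $K$ is chosen so that $\sM$ is uniformly positive. For $\Lambda$ large, $\bA$ takes values in the set $\mathbb S$ of quadruples, called \emph{states}, such that $\sM$ and $\mathsf s$ are symmetric,
\[
\Lambda^{-1}\le\sM\le\Lambda,\qquad \sM_{22}\le K,\qquad \Lambda^{-1}\le\mu\le\Lambda,\qquad \mathsf s\ge K+\Lambda^{-1},
\]
and $\mathsf u,\mathsf s$ are bounded by $\Lambda$ and $\Lambda$-Lipschitz. Here $\sM_{22}$ is the lower right $m\times m$ block. The set $\mathbb S$ is compact and convex for the norm
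$|\sM|+|\mu|+\sup_x(1+|x|)^{-1}(|\mathsf u(x)|+|\mathsf s(x)|)$. We write $w=(\mu,\mathsf u,\mathsf s)$ and $|\xi|_\sM^2=\xi\cdot\sM\xi$.

A \emph{field} is a measurable map into $\mathbb S$, and $\cF(Q)$ is the set of fields on a cube $Q\subset\R^k$. Let $\hat Q\subset\R^{k+m}$ be the product of $Q$ with a cube of the same side. We regard $\sM$ as a matrix field on $\hat Q$ that does not depend on the last $m$ variables. We say that $A_n\to A$ in $\cF(Q)$ if the averages of $w_n$ over each subcube converge to those of $w$, and $\sM_n$ $G$-converges to $\sM$ on $\hat Q$.

We recall the classical facts on $G$-convergence that we use \cite{DalMaso,JKO}. It is equivalent to $\Gamma$-convergence in $L^2$ of the functionals $\int|\nabla\Psi|^2_{\sM_n}$ on $H^1$, and recovery sequences may be chosen with the boundary values of their limit. It is compact, metrizable and local. It is implied by convergence in measure, and the $G$-limit is at most the weak limit. It follows that $\cF(Q)$ is a compact metrizable space.

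For an integer $L$ put $\bA_L(z)=\bA(Lz)$. By the stochastic homogenization theorem \cite[Chapter 7]{JKO}, there is a state $\bar A$ such that $\bA_L\to\bar A$ in $\cF(Q)$ almost surely.

We now define the cost of seeing a different state. Given a field and a cube $Q$, define symmetric matrices $\mathsf D(Q)$ and $\mathsf N(Q)$ by
\[
\xi\cdot\mathsf D\xi=\min_{\Psi\in H^1_0(\hat Q)}\frac1{|\hat Q|}\int_{\hat Q}|\xi+\nabla\Psi|^2_\sM,\qquad
\xi\cdot\mathsf N\xi=\max_{\Psi\in H^1(\hat Q)}\frac1{|\hat Q|}\int_{\hat Q}\big(2\xi\cdot\nabla\Psi-|\nabla\Psi|_\sM^2\big).
\]
For a constant field they equal $\sM$ and $\sM^{-1}$.

\begin{definition}\label{D:Cost}
Let $A_0=(\sM_0,w_0)\in\mathbb S$ and $\eta>0$. A cube $Q$ is $(A_0,\eta)$-good for a field if $\mathsf D(Q)<\sM_0+\eta$, $\mathsf N(Q)<\sM_0^{-1}+\eta$, and the average of $w$ over $Q$ is at distance less than $\eta$ from $w_0$. Let $P_L(A_0,\eta)$ be the $\nu$-probability that $(0,L)^k$ is $(A_0,\eta)$-good for $\bA$. The cost of $A_0$ is
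\[
I(A_0)=\sup_{\eta>0}\liminf_{L\to\infty}-L^{-k}\log P_L(A_0,\eta).
\]
The cost of a field is $\cI(A)=\int I(A(z))\,dz$. We denote by $\cA$ the set of fields on $\R^k$ that have finite cost and equal $\bar A$ outside a compact set.
\end{definition}

The next auxiliary result justifies the word ``cost''. It is proved in Appendix \ref{A:Cost}.

\begin{proposition}\label{P:Cost}
Assume Condition \ref{C:Env} and let $Q$ be a cube.
\begin{enumerate}
\item $I$ is lower semicontinuous, $I(\bar A)=0$, and $I$ is bounded away from zero outside each neighborhood of $\bar A$.
\item For open $O\subset\cF(Q)$ and closed $\mathcal C\subset\cF(Q)$,
\[
\liminf_{L\to\infty}L^{-k}\log\nu(\bA_L\in O)\ge-\inf_O\cI,\qquad
\limsup_{L\to\infty}L^{-k}\log\nu(\bA_L\in\mathcal C)\le-\inf_{\mathcal C}\cI .
\]
\item If $L_n\to\infty$, $A_n$ lies in the support of the law of $\bA_{L_n}$, and $A_n\to A$, then $A$ is a limit of fields of finite cost.
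\end{enumerate}
\end{proposition}

\section{Large deviations estimates and preliminaries on the exit problem}\label{S:Prelim}

\subsection{Hamiltonians and action functionals}
For a field $A$ on an open set $U\subset\R^k$, define
\begin{equation}\label{Eq:H}
H_{A,U}(x,p)=\sup_{0\ne\psi\in H_0^1(U)}
\frac{\int_U\big[-\frac12|(\nabla\psi,p\psi)|^2_\sM+\big(p\cdot\mathsf u(x)+\frac12p\cdot\mathsf s(x)p\big)\psi^2\big]dz}{\int_U\mu\psi^2dz}.
\end{equation}
This is the principal eigenvalue of the fast generator, tilted by the increments of $X$. Write $H_A=H_{A,\R^k}$ and $H_{\max}=\sup_{A\in\cA}H_A$.

For a constant field the term containing $\psi\nabla\psi$ integrates to zero. Hence
\begin{equation}\label{Eq:Const}
H_A(x,p)=r_A(x)\cdot p+\tfrac12p\cdot q_A(x)p,\qquad r_A=\mathsf u/\mu,\quad q_A=(\mathsf s-\sM_{22})/\mu,
\end{equation}
and $H_{A,Q}\ge H_A-CR^{-2}$ on any cube $Q$ of side $R$. For $A=\bar A$ we write $\bar H$, $r$ and $q$. These $r$ and $q$ are the homogenized coefficients of \cite{S1,S2}; the corrector's contribution to $q$ is $(K\,\Id-\bar\sM_{22})/\bar\mu$.

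Each quotient in (\ref{Eq:H}) is a uniformly convex quadratic polynomial in $p$. So if $U$ contains a unit cube, $H_{A,U}$ belongs to the set $\cH$ of functions that are convex in $p$ and satisfy, for a fixed $C$,
\[
C^{-1}|p|^2-C\le H(x,p)\le C(|p|+|p|^2),\qquad |H(x,p)-H(x',p)|\le C|x-x'|(1+|p|^2).
\]
The set $\cH$ is compact for locally uniform convergence.

Let $H^\star(x,v)$ be the Legendre transform in $p$. For $H\in\cH$ it is nonnegative, jointly continuous in $(H,x,v)$, and lies between $C^{-1}|v|^2-C$ and $C(1+|v|^2)$. The action of a path is
\begin{equation}\label{Eq:Action}
S_H(\phi)=\int_0^TH^\star(\phi_t,\dot\phi_t)\,dt=\sup_{p(\cdot)}\Big\{\int_0^Tp_t\cdot d\phi_t-\int_0^TH(\phi_t,p_t)\,dt\Big\}.
\end{equation}
The supremum is over step functions, and the value is $+\infty$ unless $\phi\in H^1$. Thus $S_H(\phi)$ is jointly lower semicontinuous. It is continuous in $H$ for each $\phi\in H^1$.

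We call $F\subset C([0,T];\R^m)$ a \emph{target} if it is closed, contains a Lipschitz path, and its initial points form a bounded set. Then $\Phi_F(H)=\inf_FS_H$ is continuous on $\cH$, by the two properties just stated and the compactness of bounded sets of $H^1$ in the uniform norm. It is also nonincreasing in $H$.

The next two lemmas are proved in Appendix \ref{A:Ham}.

\begin{lemma}\label{L:Ham}
\begin{enumerate}
\item For a cube $Q$ of side at least $1$, the map $A\mapsto H_{A,Q}$ is continuous on $\cF(Q)$, and $H_{A,Q}$ is differentiable in $p$.
\item Let $Q_j=Rj+(-R,R)^k$ for $j\in\Z^k$. For a field $A$ on $\R^k$,
\[
H_{A,U}\le\sup\{H_{A,Q_j}:Q_j\cap U\ne\emptyset\}+CR^{-2}.
\]
\item If $A\in\cA$, then $H_A\ge\bar H$, and $H_{A,Q}\to H_A$ uniformly as $Q\uparrow\R^k$. There are $A_n\in\cA$ with $H_{A_n}\to H_{\max}$.
\item If $A_n\in\cA$ and $\cI(A_n)\to0$, then $H_{A_n}\to\bar H$. For each $M$ we have $H_A(x,p)\le r(x)\cdot p+o(|p|)$ as $p\to0$, uniformly over $|x|\le M$ and $A\in\cA$ with $\cI(A)\le M$.
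\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:Window}
Let $\Phi:\cH\to\R$ be continuous and nonincreasing, and let $\eta>0$. Let $\cW_L$ be the cube of side $L^{k+1}$ centered at the origin.
\begin{enumerate}
\item For every $s$,
\[
\limsup_{L\to\infty}L^{-k}\log\nu\big(\Phi(H_{\bA_L,\cW_L})\le s\big)\le-\inf\{\cI(A):A\in\cA,\ \Phi(H_A)\le s+\eta\}.
\]
\item For all large $L$, almost surely, $\Phi(H_{\bA_L,U})\ge\Phi(H_{\max})-\eta$ for every cube $U$ of side at least $1$.
\end{enumerate}
\end{lemma}

\subsection{Estimates on a fixed time horizon}
Set
\begin{equation}\label{Eq:NL}
N=1/\epsilon,\qquad L=\lfloor\epsilon/\delta\rfloor,\qquad Z=Y/L .
\end{equation}
Then $L^k/N\to\kappa$ and $\log L=o(N)$. We write $\PP_{x,z}$ when $(X_0,Z_0)=(x,z)$.

The generator of $Z$ is $(1+o(1))N$ times a uniformly elliptic operator in divergence form with a weight bounded above and below. By the Aronson estimates (see \cite{FabesStroock,Saloff,Sturm}), with constants that depend only on these bounds, the transition density of $Z$ satisfies
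\begin{equation}\label{Eq:Aronson}
\frac{e^{-C|z-z'|^2/(Nt)}}{C(Nt)^{k/2}}\le\mathsf p_t(z,z')\le\frac{Ce^{-|z-z'|^2/(CNt)}}{(Nt)^{k/2}},
\qquad \PP\Big(\sup_{s\le t}|Z_s-Z_0|\ge\varrho\Big)\le Ce^{-\varrho^2/(CNt)} .
\end{equation}
The density at time $1/N$ of $Z$ killed outside a fixed cube $Q$ is bounded below on $Q'\times Q'$ for each $Q'\Subset Q$.

The following proposition is deterministic. It is proved in Appendix \ref{A:Finite}.

\begin{proposition}\label{P:Finite}
Fix $T$. The following hold as $\epsilon\downarrow0$, uniformly over starting points and over environments satisfying parts (1) and (2) of Condition \ref{C:Env}.
\begin{enumerate}
\item Let $\Xi_t=\frac\epsilon\delta\int_0^tb(Y_s)\,ds$. For $\rho>0$ and $0<h\le T$,
\[
\PP_{x,z}\Big(\sup_{t,t'\le T,\ |t-t'|\le h}|\Xi_t-\Xi_{t'}|>\rho\Big)\le e^{-N(c_0\rho^2/h-o(1))},
\]
with $c_0>0$ independent of $\rho$ and $h$. The same holds for $X$ if $h\le c_0\rho$.
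\item Let $F$ be a target. Let $\cW$ be a cube with center within distance $1$ of $z$, whose side $\varrho$ satisfies $\varrho/N\to\infty$ and $\log\varrho=o(N)$. Then
\[
\PP_{x,z}(X\in F)\le\exp\big\{-N\big(\Phi_F(H_{\bA_L,\cW})-o(1)\big)\big\}.
\]
\item Let $Q=(-R,R)^k$ with $R\ge2$, let $A\in\cF(Q)$, let $D'\subset\R^m$ be compact and let $G\subset\R^m$ be open. Suppose that from each $x\in D'$ there starts a path on $[0,T]$ that meets $G$ and has $H_{A,Q}$-action at most $v$. Then for each $\eta>0$ there is a neighborhood $O$ of $A$ such that, for small $\epsilon$,
\[
\PP_{x,z}(X\text{ meets }G\text{ by time }T)\ge e^{-N(v+\eta)}\quad\text{whenever }\bA_L\in O,\ x\in D',\ z\in[-1,1]^k .
\]
\end{enumerate}
\end{proposition}

\subsection{Quasipotentials}
We impose the usual assumption of the exit problem on the homogenized flow.

\begin{condition}\label{C:Domain}
$D$ is a bounded connected open set with $C^1$ boundary, $0\in D$ and $r(0)=0$. Every solution of $\dot x=r(x)$ that starts in $\bar D$ lies in $D$ for $t>0$ and converges to $0$.
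\end{condition}

For a nonempty closed set $\Sigma\subset\bar D$, the quasipotential is
\[
V(H;\Sigma)=\inf\{S_H(\phi):T>0,\ \phi:[0,T]\to\bar D,\ \phi_0=0,\ \phi_T\in\Sigma\}.
\]
We omit $\Sigma$ when $\Sigma=\partial D$, and we put $\bar V=V(\bar H)$. Traveling at unit speed shows that $V(H;\{x\})$ is bounded and Lipschitz in $x$, uniformly over $H\in\cH$. When $\kappa=0$ we shall use the following stability condition.

\begin{condition}\label{C:Stable}
Every path $\phi:[0,\infty)\to\bar D$ of zero $H_{\max}$-action satisfies $\inf_tV(H_{\max};\{\phi_t\})=0$.
\end{condition}

It says that an extreme environment cannot keep $X$ for free away from the points that it can reach for free.

For closed nonempty $\Sigma\subset\partial D$, let $F_T$ be the set of $\phi\in C([0,T+1];\R^m)$ for which there is a time $t$ such that
\[
\phi([0,t])\subset\bar D,\qquad\phi_t\in\Sigma,\qquad\text{and either }t\ge T\text{ or }\phi_0=0 .
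\]
This is a target. Write $\Phi_T=\Phi_{F_T}$.

\begin{lemma}\label{L:Trunc}
Assume Conditions \ref{C:Env} and \ref{C:Domain}. Let $D'$ be a sufficiently small closed neighborhood of $\bar D$, and let $M,\rho,\eta>0$. The following hold for all large $T$.
\begin{enumerate}
\item If $A\in\cA$ and $\cI(A)\le M$, then every path $[0,T]\to D'$ of $H_A$-action at most $M$ meets $\{|x|<\rho\}$.
\item If $A\in\cA$ and $\cI(A)\le M$, then $\Phi_T(H_A)\ge V(H_A;\Sigma)-\eta$.
\item Under Condition \ref{C:Stable}, $\Phi_T(H_{\max})\ge V(H_{\max};\Sigma)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails along $T_n\to\infty$, for fields $A_n$ and paths $\phi^n$. Choose subintervals of length $\sqrt{T_n}$ on which the action tends to zero, and shift them to start at time $0$. Along a subsequence $H_{A_n}\to H$, and the paths converge locally uniformly to a path in $D'\cap\{|x|\ge\rho\}$ of zero $H$-action. By Lemma \ref{L:Ham}(4), $H^\star(x,v)>0$ unless $v=r(x)$. So the limit solves $\dot x=r(x)$. If $D'$ is small enough, such a solution enters $D$ and converges to $0$, a contradiction.

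For (2), only paths of bounded action matter. By (1), such a path in $F_T$ meets $\{|x|<\rho\}$ before its time $t$. Joining $0$ to that point costs at most $C\rho$. For (3), repeat both steps with $H_{\max}$, and with the relatively open set $\{x\in\bar D:V(H_{\max};\{x\})<\eta\}$ in place of the ball.
\end{proof}

\section{Statement and proof of the main results}\label{S:Main}

Let $\tau=\inf\{t:X_t\notin D\}$. With the convention $\infty\cdot0=0$, define
\[
\Theta_\kappa(i,v)=\max\Big\{\frac2k\kappa i,\ \kappa i+v\Big\},\qquad
V_\kappa(\Sigma)=\inf_{A\in\cA}\Theta_\kappa\big(\cI(A),V(H_A;\Sigma)\big),\qquad V_\kappa=V_\kappa(\partial D).
\]
Then $V_\infty=\bar V$. By Lemma \ref{L:Ham}(3), $V_0(\Sigma)=V(H_{\max};\Sigma)$.

\begin{theorem}\label{T:Main}
Assume Conditions \ref{C:Env}, \ref{C:Scales} and \ref{C:Domain}. If $\kappa=0$, assume also Condition \ref{C:Stable}. Then, for almost every environment,
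\[
\epsilon\log\tau\to V_\kappa\quad\text{in }\PP\text{-probability},\qquad\text{and}\qquad\epsilon\log\EE\tau\to V_\kappa .
\]
If $\Sigma\subset\partial D$ is closed and $V_\kappa(\Sigma)>V_\kappa$, then almost surely $\PP(X_\tau\in\Sigma)\to0$. The bound $\limsup\epsilon\log\EE\tau\le V_\kappa$ holds without Condition \ref{C:Stable}.
\end{theorem}

When $\kappa=0$ the exponent may vanish, and we then look for the true order of $\log\tau$. Call the \emph{reduced model} the system (\ref{Eq:Main}) with $b=0$ and $\sigma=\Id$. Its fields satisfy $\sM=\operatorname{diag}(a,K\,\Id)$ and $\mathsf s=(\mu+K)\Id$. These relations are preserved under limits, so they hold for all its states of finite cost. Its Hamiltonians are therefore $H_A=H_A^0+\frac12|p|^2$, where
\[
H_A^0(x,p)=\sup_{0\ne\psi\in H^1(\R^k)}\frac{\int\big[-\frac12\nabla\psi\cdot a\nabla\psi+p\cdot\mathsf u(x)\psi^2\big]dz}{\int\mu\psi^2dz}.
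\]
The action and quasipotential of $H^0_A$ are defined as before and may be infinite. In the next theorem $I$, $\cI$ and $\cA$ refer to the reduced model.

\begin{theorem}\label{T:Stretched}
Assume Conditions \ref{C:Env}, \ref{C:Scales} and \ref{C:Domain}, with $\kappa=0$. Suppose that for each $x\in\bar D$ the origin is an interior point of the convex hull of $\{r_{A_0}(x):A_0\in\mathbb S,\ I(A_0)<\infty\}$. Then, for almost every environment,
\[
(\delta^2/\epsilon)^{\frac k{k+2}}\log\tau\to C_*\quad\text{in }\PP\text{-probability},\qquad\text{and}\qquad(\delta^2/\epsilon)^{\frac k{k+2}}\log\EE\tau\to C_* .
\]
The constant is positive and finite, and equals
\[
C_*=\omega_k\inf\Big\{\cI(A)^{\frac2{k+2}}\,V(H_A^0)^{\frac k{k+2}}:A\in\cA,\ V(H_A^0)<\infty\Big\},
\]
where $\omega_1=2$ and $\omega_k=(1+k/2)(2/k)^{k/(k+2)}$ for $k\ge2$.
\end{theorem}

\begin{remark}\label{R:Vkappa}
The exponent $V_\kappa$ is nondecreasing in $\kappa$, and $V_{\kappa'}\ge(\kappa'/\kappa)V_\kappa$ for $\kappa'<\kappa<\infty$. As an infimum of continuous functions it is upper semicontinuous. Hence it is continuous on $[0,\infty)$.

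Moreover $V_\kappa>0$ for $\kappa>0$. Indeed, $V(H_A)\ge\Phi_1(H_A)$, because a path can be shortened from the start or prolonged along the homogenized flow at no cost. Also $\Phi_1(\bar H)>0$ by Condition \ref{C:Domain}. By Lemma \ref{L:Ham}(4), $\cI(A)$ and $V(H_A)$ cannot both be small.
\end{remark}

\begin{remark}\label{R:Simulation}
Let $\kappa>0$ and fix $T$. Apply Proposition \ref{P:Finite}(2) to the paths that go from $0$ to $\partial D$ by time $T$. Lemmas \ref{L:Window}(1) and \ref{L:Ham}(4) and the Borel--Cantelli lemma then give, almost surely,
\[
\limsup_{\epsilon\downarrow0}\epsilon\log\PP(\tau\le T)\le-\bar V .
\]
So whenever $V_\kappa<\bar V$, the ratio $T/\PP(\tau\le T)$ exceeds $\EE\tau$ by an exponential factor. Reducing the variance of an estimator of $\PP(\tau\le T)$ cannot remove this error.
\end{remark}

Both theorems rest on two lemmas that describe how $Y$ explores the environment. We state them for general scales, because Theorem \ref{T:Stretched} needs a choice other than (\ref{Eq:NL}). So let $N\to\infty$ and integers $L\to\infty$ satisfy
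\[
NL^2\sim\epsilon/\delta^2,\qquad\log L=o(N),\qquad L^k/N\to\kappa .
\]
Put $Z=Y/L$, so that (\ref{Eq:Aronson}) holds. Apart from their hypotheses, the lemmas use only the Markov property of $(X,Z)$. They remain valid when the fields and Hamiltonians are those of another model built on the same environment.

\begin{lemma}\label{L:Fast}
Let $A\in\cA$, with $A=\bar A$ if $\kappa=\infty$. Let $Q=(-R,R)^k$, with $R\ge2$ an integer, and let $O\subset\cF(Q)$ be a neighborhood of $A$. Suppose that, for some $T$ and $v$ and all small $\epsilon$,
\[
\PP_{x,z}(\tau\le T)\ge e^{-Nv}\qquad\text{whenever }\bA_L\in O,\ x\in\bar D,\ z\in[-1,1]^k .
\]
If $\lambda>\Theta_\kappa(\cI(A),v)$, then there is $c_0>0$ such that, almost surely, $\PP(\tau>e^{\lambda N})\le\exp(-e^{c_0N})$ for small $\epsilon$.
\end{lemma}

\begin{proof}
Call $j\in3R\Z^k$ a \emph{gate} if $\bA_L(j+\cdot)\in O$. These events are independent and have a common probability $\pi_L$. Proposition \ref{P:Cost} gives $\pi_L\ge\exp(-L^k(\cI(A)+o(1)))$. If $A=\bar A$, then $\pi_L\to1$.

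\emph{Step 1: gates are dense.} A given point has no gate within distance $n^3\pi_L^{-1/k}$ with probability at most $\exp(-c_0n^{3k})$. Sum this over the lattice points with $|z|\le2e^{n^2}$, over $L\le n$, and over $n$. By the Borel--Cantelli lemma, almost surely, for large $n$ and all large $L\le n$, every point of $\{|z|\le e^{n^2}\}$ has a gate within distance $2n^3\pi_L^{-1/k}$. Take $n=\max\{L,\lceil N\rceil\}=e^{o(N)}$. For small $\epsilon$ this distance is at most
\[
\rho=\exp\{N(\kappa\cI(A)/k+\eta)\}.
\]
We choose $\eta>0$ so small that, for some $c_1>0$,
\begin{equation}\label{Eq:TwoCond}
e^{\lambda N}\rho^{-\max\{k,2\}}\ge e^{c_1N},\qquad e^{\lambda N}\rho^{-k}e^{-Nv}\ge e^{c_1N}.
\end{equation}
This is possible because $\lambda>\Theta_\kappa(\cI(A),v)$. By (\ref{Eq:Aronson}), $Z$ leaves $\{|z|\le e^{n^2}\}$ before time $e^{\lambda N}$ with probability at most $\exp(-e^N)$.

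\emph{Step 2: visits in one block of time.} A \emph{visit} is a time in $T\mathbb N$ at which $Z$ is within distance $1$ of a gate. Let $t_0=\lceil\rho^2/N\rceil$, and start $Z$ within distance $\rho$ of a gate. Let $G$ count the visits to that gate at times $iT$ with $t_0<i\le2t_0$. By (\ref{Eq:Aronson}) and the Markov property,
\[
\EE G\ge c_0\rho^{2-k}/N,\qquad
\EE G^2\le2\,\EE G\,\Big(1+C\sum_{i=1}^{t_0}(Ni)^{-k/2}\Big)\le C\rho^{(2-k)_+}(\log\rho)\,\EE G .
\]
By the Paley--Zygmund inequality, the event $G\ge\EE G/2$ has probability at least $\rho^{-(k-2)_+}e^{-o(N)}$. On this event $G\ge\rho^{(2-k)_+}e^{-o(N)}$, since $G$ is a positive integer. We then call the block successful.

\emph{Step 3: conclusion.} The interval $[0,e^{\lambda N}-T]$ contains $e^{\lambda N}\rho^{-2}e^{-o(N)}$ blocks of length $2t_0T$. Step 2 applies, conditionally on the past, to each block that starts in $\{|z|\le e^{n^2}\}$. Use Chernoff's bound and the first inequality in (\ref{Eq:TwoCond}). Outside an event of probability $\exp(-e^{c_1N/2})+\exp(-e^N)$, there are at least $e^{\lambda N}\rho^{-\max\{k,2\}}e^{-o(N)}$ successful blocks. Hence there are at least $g=e^{\lambda N}\rho^{-k}e^{-o(N)}$ visits.

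At each visit before $\tau$, the process exits within time $T$ with conditional probability at least $e^{-Nv}$. By the strong Markov property, the probability of surviving for time $T$ after each of the first $g$ visits is at most $\exp(-ge^{-Nv})$. The second inequality in (\ref{Eq:TwoCond}) finishes the proof.
\end{proof}

\begin{lemma}\label{L:Slow}
Let $0<\kappa'<\kappa$, and let $\Phi:\cH\to[0,\infty)$ be continuous and nonincreasing. Suppose that
\begin{equation}\label{Eq:HypSlow}
\PP_{x,z}(X\in F_T)\le\exp\big\{-N\big(\Phi(H_{\bA_L,\,j+\cW_L})-o(1)\big)\big\}
\end{equation}
uniformly in $\gamma$, $x$, $j\in\Z^k$ and $|z-j|\le1$. If
\[
0<\lambda<\inf_{A\in\cA}\Theta_{\kappa'}(\cI(A),\Phi(H_A)),
\]
then almost surely $\PP(\tau\le e^{\lambda N},\,X_\tau\in\Sigma)\to0$.
\end{lemma}

\begin{proof}
Choose $\lambda'$ strictly between $\lambda$ and the infimum, and $\eta>0$ much smaller than $\lambda'-\lambda$. Consider the finitely many levels $s\in\{\eta,2\eta,\dots\}$ with $s\le\lambda+3\eta$. Call $j\in\Z^k$ \emph{$s$-bad} if $\Phi(H_{\bA_L,j+\cW_L})\le s$.

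\emph{Step 1: counting bad sites.} If $\Phi(H_A)\le s+\eta$, then
\[
\kappa'\cI(A)\ge J(s):=\min\{k\lambda'/2,\ \lambda'-s-\eta\}>2\eta .
\]
By Lemma \ref{L:Window}(1), for large $L$ a given site is $s$-bad with probability at most $\exp(-L^k(J(s)-\eta)/\kappa')$. By Markov's inequality, the number of $s$-bad sites with $|j|\le2^i$ exceeds $(i+1)^22^{ik}\exp(-L^k(J(s)-2\eta)/\kappa')$ with probability at most $C(i+1)^{-2}e^{-\eta L^k/\kappa'}$. This is summable in $i\ge0$ and $L$. Since $L^k\ge\kappa'N$ eventually, we obtain almost surely, for small $\epsilon$,
\begin{equation}\label{Eq:Count}
\#\{s\text{-bad }j:|j|\le2^i\}\le(i+1)^22^{ik}e^{-N(J(s)-2\eta)}\qquad\text{for all }i\ge0\text{ and all levels }s .
\end{equation}
In particular the origin is not bad at any level.

\emph{Step 2: time spent near bad sites.} Let $j_n$ be a lattice point nearest to $Z_n$, and let $\varrho=e^{(\lambda/2+\eta)N}$. By (\ref{Eq:Aronson}), with probability tending to one, $|j_n|\le\varrho$ for all integers $n\le e^{\lambda N}$.

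If $J(s)=k\lambda'/2$, then (\ref{Eq:Count}) shows that there is no $s$-bad site with $|j|\le\varrho$. Otherwise $J(s)=\lambda'-s-\eta$. In that case we sum the Gaussian upper bound over the $O(N)$ dyadic shells in $\{|j|\le\varrho\}$. Since $(Nn)^{-k/2}2^{ik}e^{-4^i/(CNn)}\le C$, we get for every $n\ge1$
\begin{equation}\label{Eq:BadTime}
\PP(j_n\text{ is }s\text{-bad},\ |j_n|\le\varrho)\le CN^3e^{-N(\lambda'-s-3\eta)} .
\end{equation}
So (\ref{Eq:BadTime}) holds at all levels and for all $n\ge0$.

\emph{Step 3: conclusion.} Suppose that $\tau\le e^{\lambda N}$ and $X_\tau\in\Sigma$. Then $X_{n+\cdot}\in F_T$ for some integer $0\le n\le e^{\lambda N}$: take $n=0$ if $\tau\le T+1$, and $n=\lceil\tau-T-1\rceil$ otherwise. Apply (\ref{Eq:HypSlow}) at time $n$, and split according to the lowest level $s$ at which $j_n$ is bad. At that level $\Phi\ge s-\eta$. If $j_n$ is bad at no level, then $\Phi>\lambda+2\eta$. Therefore
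\[
\PP(\tau\le e^{\lambda N},X_\tau\in\Sigma)\le o(1)+2e^{\lambda N}\Big[e^{-N(\lambda+\eta)}+\sum_sCN^3e^{-N(\lambda'-s-3\eta)}e^{-N(s-2\eta)}\Big].
\]
The right side tends to zero when $5\eta<\lambda'-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
We use the scales (\ref{Eq:NL}).

\emph{Upper bound.} Let $\lambda>V_\kappa$. Choose $A\in\cA$ with $\Theta_\kappa(\cI(A),V(H_A))<\lambda$, and let $\eta>0$ be small. From each $x\in\bar D$ we build a path that leaves $\bar D$. It follows the homogenized flow until it is close to $0$, which is free because $H_A\ge\bar H$. It then moves to $0$ at unit speed, follows a nearly optimal path to $\partial D$, and takes a short step outward. By compactness the durations are bounded, and we prolong the paths along the flow to a common duration $T$. Their $H_A$-action is at most $V(H_A)+\eta$.

By Lemma \ref{L:Ham}(3), their $H_{A,Q}$-action is at most $V(H_A)+2\eta$ for a large cube $Q$. Proposition \ref{P:Finite}(3) gives the hypothesis of Lemma \ref{L:Fast} with $v=V(H_A)+3\eta$. Hence $\PP(\tau>e^{\lambda N})\le\exp(-e^{c_0N})$.

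For the mean, note that straight lines leave $\bar D$ in unit time with an action that is bounded uniformly over $\cH$. Proposition \ref{P:Finite}(3) and the compactness of $\cF(Q)$ give $\PP_{x,z}(\tau\le1)\ge e^{-C/\epsilon}$ for all environments and starting points. Thus $\sup_{x,z}\EE_{x,z}\tau\le e^{C/\epsilon}$, and
\begin{equation}\label{Eq:Mean}
\EE\tau\le e^{\lambda N}+e^{C/\epsilon}\,\PP(\tau>e^{\lambda N})\le2e^{\lambda N}.
\end{equation}

\emph{Lower bound.} We claim that for every $\lambda<V_\kappa(\Sigma)$, almost surely,
\begin{equation}\label{Eq:Claim}
\PP(\tau\le e^{\lambda N},\ X_\tau\in\Sigma)\to0 .
\end{equation}
Together with the upper bound, this implies all the assertions. For $\lambda<0$ the claim follows from Proposition \ref{P:Finite}(1), so we may assume $\lambda>0$. When $\kappa>0$ we have $L^{k+1}/N\to\infty$, so Proposition \ref{P:Finite}(2) gives (\ref{Eq:HypSlow}) with $\Phi=\Phi_T$.

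Let $0<\kappa<\infty$. Take $\kappa'<\kappa$ and $M=V(\bar H;\Sigma)/\kappa'+1$, and choose $T$ as in Lemma \ref{L:Trunc}(2). Fields with $\cI(A)>M$ have $\Theta_{\kappa'}\ge V(\bar H;\Sigma)\ge V_{\kappa'}(\Sigma)$. Hence
\[
\inf_{A\in\cA}\Theta_{\kappa'}(\cI(A),\Phi_T(H_A))\ge V_{\kappa'}(\Sigma)-\eta\ge\frac{\kappa'}\kappa V_\kappa(\Sigma)-\eta .
\]
For $\kappa'$ close to $\kappa$ and $\eta$ small this exceeds $\lambda$, and Lemma \ref{L:Slow} gives (\ref{Eq:Claim}).

Let $\kappa=\infty$. Choose $T$ with $\Phi_T(\bar H)>\lambda$. By Lemma \ref{L:Ham}(4) and the continuity of $\Phi_T$, the same infimum exceeds $\lambda$ when $\kappa'$ is large. Lemma \ref{L:Slow} applies again.

Let $\kappa=0$. By Lemma \ref{L:Trunc}(3), choose $T$ and $\eta$ with $\Phi_T(H_{\max})>\lambda+3\eta$. Apply Proposition \ref{P:Finite}(2) with cubes of side $N^2$, and then Lemma \ref{L:Window}(2). Almost surely, for small $\epsilon$, $\PP_{x,z}(X\in F_T)\le e^{-N(\lambda+\eta)}$ for all $x$ and $z$. A union bound over $n\le e^{\lambda N}$, as in Step 3 of Lemma \ref{L:Slow}, gives (\ref{Eq:Claim}).
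\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Stretched}]
Put
\[
C_*=\inf_{A\in\cA}\Theta_1(\cI(A),V(H^0_A)).
\]
Replacing $A$ by $A(\cdot/R)$ multiplies $\cI(A)$ by $R^k$. It turns $H_A^0(x,p)$ into $R^{-2}H_A^0(x,R^2p)$, and so multiplies $V(H_A^0)$ by $R^{-2}$. Minimizing over $R$ gives the formula in the theorem. Since $V(H_A^0)\ge V(H_A)$, Remark \ref{R:Vkappa} applied to the reduced model gives $C_*>0$.

\emph{Step 1: comparison with a critical system.} Set $N=(\epsilon/\delta^2)^{k/(k+2)}$, and define $\epsilon'=1/N$ and $\delta'$ by $\epsilon'/\delta'^2=\epsilon/\delta^2$. Then $\epsilon'/\delta'=N^{1/k}$, so the pair $(\epsilon',\delta')$ satisfies Condition \ref{C:Scales} with $\kappa=1$. It defines the same process $Y$. Put $L=\lfloor N^{1/k}\rfloor$. Note that
\[
\epsilon N=\big(\epsilon(\epsilon/\delta)^k\big)^{2/(k+2)}\to0,\qquad \epsilon/\delta=\sqrt{\epsilon N}\,\epsilon'/\delta' .
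\]
For $0<\varsigma\le1$, let $X^\varsigma$ start at $X_0$ and solve
\[
dX^\varsigma_t=c(X_t^\varsigma,Y_t)\,dt+\sqrt{\varsigma/N}\,dW'_t,
\]
with a new Wiener process $W'$. This is a system of the form (\ref{Eq:Main}) with parameters $(\epsilon',\delta')$. Its states of finite cost are those of the reduced model with $\mathsf s$ relabeled as $(\varsigma\mu+K)\Id$, and the costs are unchanged. Its Hamiltonians are $H_A^\varsigma=H_A^0+\frac\varsigma2|p|^2$.

We claim that, given $T$, $\rho$ and $M$, for all small $\varsigma$ and then all small $\epsilon$,
\begin{equation}\label{Eq:Couple}
\PP_{x,z}\Big(\sup_{t\le T}|X_t-X_t^\varsigma|>\rho\Big)\le e^{-MN}\qquad\text{uniformly in }\gamma,x,z .
\end{equation}
By Gronwall's lemma it suffices to show that three terms are uniformly small. The term $\Xi$ is $\sqrt{\epsilon N}$ times the corresponding term for $(\epsilon',\delta')$. By Proposition \ref{P:Finite}(1) it exceeds a fixed level with probability superexponentially small in $N$. The same is true of $\sqrt\epsilon\int\sigma\,dW$, because $1/\epsilon\gg N$. Finally, $\sqrt{\varsigma/N}\,W'$ exceeds a fixed level with probability at most $Ce^{-c_0N/\varsigma}$. This proves (\ref{Eq:Couple}).

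\emph{Step 2: steering with small regions.} By the hypothesis and compactness, there are finitely many states $A_i$ of finite cost, a constant $c_1>0$ and a closed neighborhood $D'$ of $\bar D$ such that
\[
\max_ir_{A_i}(x)\cdot p\ge c_1|p|\qquad\text{for }x\in D' .
\]
Fix $\eta>0$. Choose $R$ so small that cubes of side $R$, one filled with each $A_i$, cost at most $\eta$ in total. Given $A\in\cA$ and $\eta'>0$, insert these cubes far from the set where $A\ne\bar A$. By Lemma \ref{L:Ham}(3) and the bound after (\ref{Eq:Const}), the new field $A'$ satisfies, for $x\in D'$,
\begin{equation}\label{Eq:Steer}
\cI(A')\le\cI(A)+\eta,\qquad
H^0_{A'}(x,p)\ge\max\big\{H^0_A(x,p)-\eta',\ r(x)\cdot p,\ c_1(|p|-P)\big\}.
\end{equation}
Here $P=CR^{-2}$ does not depend on $A$ or $\eta'$. In particular $(H^0_{A'})^\star(x,v)\le c_1P$ for $|v|\le c_1$. So any curve in $D'$ can be traveled at cost $P$ per unit length. This also shows that $C_*<\infty$.

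\emph{Step 3: upper bound.} Choose $A$ with $\Theta_1(\cI(A),V(H_A^0))<C_*+\eta$, and a path from $0$ to $\partial D$ whose $H_A^0$-action is at most $V(H_A^0)+\eta$. Form $A'$ with $\eta'$ equal to $\eta$ divided by the duration of this path. Take $\rho\ll\eta/P$.

As in the proof of Theorem \ref{T:Main}, now using (\ref{Eq:Steer}) for the two short segments, we obtain paths of a common duration $T$ from every $x\in\bar D$ to $G=\{x:\operatorname{dist}(x,D)>\rho\}$. Their $H^0_{A'}$-action is at most $V(H_A^0)+3\eta$, and their $H^\varsigma_{A'}$-action is no larger. Choose $\varsigma$ so that (\ref{Eq:Couple}) holds with $M=V(H_A^0)+6\eta+1$.

Apply Lemma \ref{L:Ham}(3) and Proposition \ref{P:Finite}(3) to $X^\varsigma$, and use (\ref{Eq:Couple}). The hypothesis of Lemma \ref{L:Fast} then holds for $X$, with the field $A'$ and $v=V(H_A^0)+6\eta$. Thus $\PP(\tau>e^{\lambda N})\le\exp(-e^{c_0N})$ for $\lambda>C_*+8\eta$. Since $N\ge\epsilon^{-k/(k+2)}$, the bound (\ref{Eq:Mean}) on the mean remains valid.

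\emph{Step 4: lower bound.} Let $\Sigma=\partial D$ and $M=C_*+1$. Take $\rho\le\eta/(4P)$ so small that the $2\rho$-neighborhood of $\bar D$ lies in $D'$ and $\operatorname{dist}(0,\partial D)>4\rho$. Choose $T$ as in Lemma \ref{L:Trunc}(1) for the reduced model, shrinking $D'$ beforehand if necessary. Choose $\varsigma$ so that $\varsigma P^2(T+1)\le\eta$ and (\ref{Eq:Couple}) holds on $[0,T+1]$. Let $F'$ be the closed $\rho$-neighborhood of $F_T$. Proposition \ref{P:Finite}(2) for $X^\varsigma$ and (\ref{Eq:Couple}) give (\ref{Eq:HypSlow}) for $X$, with $\Phi=\min\{\Phi_{F'},M\}$. We claim that
\begin{equation}\label{Eq:Last}
\Theta_1(\cI(A),\Phi(H_A^\varsigma))\ge C_*-4\eta\qquad\text{for all }A\in\cA .
\end{equation}

We may assume that $\cI(A)<M$, and consider a path $\phi\in F'$ whose $H_A^\varsigma$-action $S$ is less than $M$. Its $H_A^1$-action is at most $S$. By the choice of $T$, the path has a piece in $D$ that runs from $\{|x|\le2\rho\}$ to within $2\rho$ of $\partial D$. By infimal convolution,
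\[
(H_A^\varsigma)^\star(\phi_t,\dot\phi_t)=(H_A^0)^\star(\phi_t,\dot\phi_t-e_t)+|e_t|^2/(2\varsigma),
\]
where $e_t$ is a continuous function of $(\phi_t,\dot\phi_t)$.

Form $A'$ with $\eta'=\eta/(T+1)$, and slow the piece down by the factor $n_t=1+|e_t|/c_1$. The new velocity $\dot\phi_t/n_t$ is a convex combination of $\dot\phi_t-e_t$ and $c_1e_t/|e_t|$. By convexity and (\ref{Eq:Steer}),
\[
n_t\,(H^0_{A'})^\star(\phi_t,\dot\phi_t/n_t)\le(H^0_A)^\star(\phi_t,\dot\phi_t-e_t)+\eta'+P|e_t|
\le(H_A^\varsigma)^\star(\phi_t,\dot\phi_t)+\eta'+\varsigma P^2/2 .
\]
Joining the two ends to $0$ and to $\partial D$ costs at most $4P\rho\le\eta$. Hence $V(H^0_{A'})\le S+3\eta$, while $\cI(A')\le\cI(A)+\eta$. This proves (\ref{Eq:Last}).

Since $\Theta_{\kappa'}\ge\kappa'\Theta_1$ for $\kappa'<1$, Lemma \ref{L:Slow} with $\kappa'$ close to $1$ gives $\PP(\tau\le e^{\lambda N})\to0$ for $\lambda<C_*-4\eta$. Letting $\eta\downarrow0$ completes the proof.
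\end{proof}

\section{Illustrating examples}\label{S:Examples}

In both examples $m=1$ and $D=(-1,1)$. We fix a smooth function $\varphi\ge0$ supported in $(0,1)^k$ with $\int\varphi=1$.

\begin{example}[A random force]\label{Ex:Force}
Let $Y$ be a Brownian motion, so that $\mu=1$ and $a=\Id$. Near $\bar D$ let
\[
dX_t=\big(-X_t+\xi(Y_t)\big)dt+\sqrt\epsilon\,dW_t,\qquad\xi(y)=\sum_{j\in\Z^k}\xi_j\varphi(y-j),
\]
where the $\xi_j$ are independent and equal $\pm\ell$ with probability $1/2$.
\end{example}

The homogenized process is an Ornstein--Uhlenbeck process, and $\bar V=1$. A state of finite cost is determined by its mean force $t\in[-\ell,\ell]$. By Cram\'er's theorem,
\[
I(t)=\tfrac12(1+t/\ell)\log(1+t/\ell)+\tfrac12(1-t/\ell)\log(1-t/\ell),\qquad
\frac{t^2}{2\ell^2}\le I(t)\le\frac{t^2}{\ell^2}.
\]
A field is a function $A:\R^k\to[-\ell,\ell]$, and
\[
H_A(x,p)=-xp+\tfrac12p^2+E(pA),\qquad E(U)=\sup\operatorname{spec}(\tfrac12\Delta+U).
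\]
As usual in one dimension, the cost of reaching $1$ is $\int_0^1p_A(x)\,dx$, where $p_A(x)\le2x$ is the positive root of $H_A(x,\cdot)$. The point $-1$ is treated symmetrically.

\emph{The case $\kappa=0$.} We have $H_{\max}=-xp+\frac12p^2+\ell|p|$. Its zero action paths satisfy $|\dot x+x|\le\ell$, so they approach $[-\ell,\ell]$, where the quasipotential vanishes. Condition \ref{C:Stable} holds, and
\[
\epsilon\log\tau\to(1-\ell)_+^2<\bar V .
\]
If $\ell>1$, Theorem \ref{T:Stretched} applies. For instance, $k=1$ and $\delta=\epsilon^{3/2}$ give $\log\tau\sim C_*\epsilon^{-2/3}$.

\emph{The case $0<\kappa<\infty$, $k\ge2$.} The Lieb--Thirring inequality $E(U)\le C\int U_+^{1+k/2}$ \cite[Theorem 12.4]{LL} gives $E(pA)\le C|p|\,\cI(A)$ for $|p|\le2$. Hence $V(H_A)\ge1-C\cI(A)$, and $V_\kappa=1$ for large $\kappa$. By Remark \ref{R:Vkappa} there is a critical value $\kappa_c\in(0,\infty)$ such that $V_\kappa<\bar V$ exactly when $\kappa<\kappa_c$.

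\emph{The case $0<\kappa<\infty$, $k=1$.} Take $A=t\mathbf 1_{(-R,R)}$ with $t>0$ small and $R^2=5/t$. Then $E(pA)\ge pt-\pi^2/(8R^2)\ge pt/2$ for $p\ge1/2$. So $p_A(x)\le2x-t$ for $x\ge1/2$, and $V(H_A)\le1-t/2$. Since $\cI(A)\le Ct^{3/2}$, we find $V_\kappa<\bar V$ for every finite $\kappa$.

Thus the threshold $\delta\ll\epsilon^{1+1/k}$ cannot be improved in any dimension.

\begin{example}[A rough potential]
Let $k=1$, $b=f=-\mathcal Q'$, $c=-x$, $\sigma=1$ and $\hat\sigma=\sqrt2$. Here $\mathcal Q(y)=\sum_j\xi_j\varphi(y-j)$, with $\xi_j$ independent and uniform on $\{-1,0,1\}$. This is the example of \cite[Section 5]{S2} with a bounded potential and independent noises.
\end{example}

Condition \ref{C:Env} holds with $\mu=e^{-\mathcal Q}$ and $a=\beta=2\mu$. A medium in which $e^{\pm\mathcal Q}$ has averages $z_\pm$ homogenizes to the drift $-x$ and the diffusivity $3-2/(z_+z_-)$. Its exit cost is the reciprocal of this diffusivity. Put $\zeta=\int_0^1\cosh\varphi>1$. The typical medium has $z_\pm=(1+2\zeta)/3<\zeta$. The medium with $\xi_j=(-1)^j$ has finite cost and $z_\pm=\zeta$. Hence $V_0<\bar V$, and $V_\kappa<\bar V$ for all small $\kappa$.

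So the homogenized exponent can fail even when $c$ is not random. The parameter range is a natural one: $\epsilon^2/\delta$ lies between $0.12$ and $0.4$ in all the fixed horizon simulations of \cite[Table 1]{S2}.

\section{Conclusions}

We have found the quenched exit exponent for slow-fast systems with a reversible fast motion in a random environment. Homogenization predicts it correctly under the separation $\delta\ll\epsilon^{1+1/k}$, and in general under no weaker one. Otherwise escape can be driven by rare regions that a simulation over a fixed time does not reach.

Several questions remain. One is to construct efficient estimators of $\EE\tau$; formula (\ref{Eq:Intro}) suggests changing the law of the environment as well as that of the noise. Others are to find the prefactors, and to allow the slow variable to feed back into the fast motion.

\appendix
\section{Auxiliary technical results}\label{S:App}

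\subsection{Proof of Proposition \ref{P:Cost}}\label{A:Cost}
By $\Gamma$-convergence, $\mathsf D$ and $\mathsf N$ depend continuously on the field. So being good is an open condition. We use three further facts.
\begin{enumerate}
\item[(a)] If a cube is both $(A_0,\eta)$-good and $(A_1,\eta)$-good, then $\|A_0-A_1\|\le C\eta$. This follows from $\mathsf N\ge\mathsf D^{-1}$, which is obtained by testing $\mathsf N$ with the Dirichlet minimizers.
\item[(b)] Suppose that disjoint $(A_0,\eta)$-good cubes fill all but a fraction $\theta$ of $Q$. Suppose also that there is only one of them, or that their sides are at most $\theta$ times the side of $Q$. Then $Q$ is $(A_0,\eta+C\theta)$-good. Indeed, copies of the corresponding cubes in $\R^{k+m}$ fill all but a fraction $C\theta$ of $\hat Q$. For $\mathsf D$, glue the minimizers and extend by zero. For $\mathsf N$, restrict the maximizer to each cube and bound the integrand by $\Lambda|\xi|^2$ on the remainder.
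\item[(c)] If $z$ is a Lebesgue point of $A$ and $\eta>0$, then all small cubes centered at $z$ are $(A(z),\eta)$-good. This holds because $\mathsf D$ and $\mathsf N$ are at most the averages of $\sM$ and $\sM^{-1}$.
\end{enumerate}

\emph{Part (1).} An $(A_1,\eta/2)$-good cube is $(A_0,\eta)$-good when $A_1$ is close to $A_0$. This gives lower semicontinuity. Homogenization gives $P_L(\bar A,\eta)\to1$, so $I(\bar A)=0$.

Fix $L_0\ge1/\eta$ with $P_{L_0}(\bar A,\eta)\ge1-\eta$, and call the cubes $(L_0+2)j+(0,L_0)^k$ \emph{tiles}. Distinct tiles are independent. By Hoeffding's inequality and (b), the cube $(0,L)^k$ is $(\bar A,C\eta)$-good outside an event of probability $e^{-c_0L^k}$. By (a), $I(A_0)\ge c_0$ whenever $\|A_0-\bar A\|>C'\eta$.

\emph{Upper bound in (2).} Let $A\in\cF(Q)$, $\eta>0$ and $I_\eta=\min\{I,1/\eta\}$. For each common Lebesgue point $z$ of $A$ and $I_\eta\circ A$, choose $\eta_z$ with
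\[
\liminf_{L\to\infty}-L^{-k}\log P_L(A(z),2\eta_z)\ge I_\eta(A(z))-\eta .
\]
By (c) and Vitali's covering theorem, there are finitely many cubes $Q_i\subset Q$ with disjoint closures, centered at such points $z_i$, that cover $Q$ up to measure $\eta^2$. We may take each $Q_i$ to be $(A(z_i),\eta_{z_i})$-good for $A$, with the average of $I_\eta\circ A$ over $Q_i$ at most $I_\eta(A(z_i))+\eta$.

The fields for which every $Q_i$ is good in this sense form a neighborhood $O$ of $A$. For large $L$ the cubes $LQ_i$ are independent. By (b), if $LQ_i$ is good, then a smallest lattice cube containing it is $(A(z_i),2\eta_{z_i})$-good. Therefore
\[
\limsup_{L\to\infty}L^{-k}\log\nu(\bA_L\in O)\le-\int_QI_\eta(A(z))\,dz+\eta(2|Q|+1).
\]
Letting $\eta\downarrow0$ and using compactness gives the bound for closed sets.

\emph{A tiling event.} Let $U$ be a box, $A_0$ a state, and $L_0\ge1/\eta$. Let $E_L$ be the event that every tile lying in $LU$ at distance at least $2$ from its boundary is $(A_0,\eta)$-good. Then
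\begin{equation}\label{Eq:Tile}
\nu(E_L)\ge P_{L_0}(A_0,\eta)^{|U|(L/L_0)^k}.
\end{equation}
By (b), on $E_L$ each fixed subcube of $U$ is $(A_0,C\eta)$-good for $\bA_L$ when $L$ is large. By (a) and (c), every limit point of such fields, as $L\to\infty$, is within $C\eta$ of $A_0$ almost everywhere on $U$.

\emph{Lower bound in (2).} Let $A\in O$ have finite cost, and extend it by $\bar A$. Replace $A$, on each cell of a randomly shifted grid, by its value at the center of the cell. The expected cost of the result is $\cI(A)$, and its expected $L^1$ distance to $A$ tends to zero with the mesh. So for each $\eta_0>0$, $O$ contains a field $A'$ with $\cI(A')\le\cI(A)+\eta_0$ that equals a constant $A_i$ on each of finitely many boxes $U_i$.

For small $\eta$, all fields within $C\eta$ of $A'$ lie in $O$. By Definition \ref{D:Cost} we can choose $L_i\ge1/\eta$ with $L_i^{-k}\log P_{L_i}(A_i,\eta)\ge-I(A_i)-\eta$. The tiling events for $(U_i,A_i,L_i)$ are independent. For large $L$ their intersection forces $\bA_L\in O$, since otherwise there would be a limit point outside $O$. Now (\ref{Eq:Tile}) gives the lower bound.

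\emph{Part (3).} Let $z$ be a Lebesgue point of $A$. A small cube around $z$ is $(A(z),\eta/2)$-good for $A$, hence for $A_n$ with $n$ large. By (b), $P_{L_0}(A(z),\eta)>0$ for some $L_0\ge1/\eta$. The corresponding tiling event in the unit cube has probability at least $e^{-CL^k}$.

By the upper bound in (2) and compactness, one of its limit points has finite cost. That field takes a value of finite cost within $C\eta$ of $A(z)$. So almost every value of $A$ lies in the closure of $\{I<\infty\}$. Hence $A$ is a uniform limit of fields with finitely many values, all of finite cost. \qed

\subsection{Proofs of Lemmas \ref{L:Ham} and \ref{L:Window}}\label{A:Ham}

\begin{proof}[Proof of Lemma \ref{L:Ham}]
(1) Let $A_n\to A$, and fix $(x,p)$. Write points of $\hat Q$ as $(z,x')$. Let $g(x')$ be the positive multiple of $e^{p\cdot x'}$ with $\int g^2dx'=1$. For $\Psi=g(x')\psi(z)$ we have
\[
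\int_{\hat Q}|\nabla\Psi|^2_\sM=\int_Q|(\nabla\psi,p\psi)|^2_\sM .
\]
Normalized maximizers in (\ref{Eq:H}) are bounded in $H_0^1(Q)$, hence precompact in $L^2$. The terms involving $w_n$ pass to the limit along sequences that converge in $L^2$. So the $\Gamma$-liminf inequality gives $\limsup H_{A_n,Q}\le H_{A,Q}$.

Conversely, given $\psi$, let $\Psi_n\in g\psi+H_0^1(\hat Q)$ be a recovery sequence for $g\psi$. Put $\psi_n=\int g\Psi_n\,dx'\in H_0^1(Q)$. Then $\psi_n\to\psi$ in $L^2$, and integration by parts in $x'$ gives
\[
\int g\,\nabla\Psi_n\,dx'=\big(\nabla\psi_n,\ p(2\psi-\psi_n)\big).
\]
By the Cauchy--Schwarz inequality, $\limsup\int|(\nabla\psi_n,p\psi_n)|^2_{\sM_n}\le\int|(\nabla\psi,p\psi)|^2_\sM$. Hence $\liminf H_{A_n,Q}\ge H_{A,Q}$. Pointwise convergence implies convergence in the compact set $\cH$.

If $\psi$ is a maximizer, then so is $|\psi|$, which is positive by Harnack's inequality. So the top eigenvalue is simple. The forms are polynomial in $p$ and have the common domain $H^1_0(Q)$. Therefore the eigenvalue is analytic in $p$ \cite[Chapter VII, \S4]{Kato}.

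(2) Take smooth $\chi_j$ supported in $Q_j$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR^{-2}$. Since $\sum\chi_j\nabla\chi_j=0$,
\[
\sum_j|(\nabla(\chi_j\psi),p\chi_j\psi)|^2_\sM=|(\nabla\psi,p\psi)|_\sM^2+\psi^2\sum_j|(\nabla\chi_j,0)|^2_\sM .
\]
The other terms of (\ref{Eq:H}) are additive over the $\chi_j\psi$, and the claim follows.

(3) Large distant cubes give $H_A\ge\bar H$. Suppose that $Q$ contains all the $Q_j$ that meet $\{A\ne\bar A\}$, and one that does not. Then (2) gives $H_A\le H_{A,Q}+CR^{-2}$.

Given finitely many fields in $\cA$, place translates of them in disjoint large cubes. The Hamiltonian of the result is at least the maximum of theirs, up to an arbitrarily small error. Applying this to a countable dense set of points $(x,p)$ gives the sequence $A_n$.

(4) If $\cI(A_n)\to0$, then any translates of the $A_n$ converge to $\bar A$ in measure, by Proposition \ref{P:Cost}(1). By (1) and (2), $\limsup H_{A_n}\le\bar H+CR^{-2}$ for every $R$. Together with (3), this gives $H_{A_n}\to\bar H$.

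Now let $\cI(A)\le M$. The set $G=\{\|A-\bar A\|>\eta\}$ has measure at most $C(M,\eta)$. Outside $G$ we have $|\mathsf u(x)-\mu r(x)|\le C\eta$. Normalize $\int\mu\psi^2=1$. The H\"older and Gagliardo--Nirenberg inequalities give $\int_G\psi^2\le C_\eta\|\nabla\psi\|_2^{1/2}$. Absorbing the cross term in (\ref{Eq:H}) by Young's inequality, we obtain
\[
H_A(x,p)-r(x)\cdot p\le C|p|^2+C\eta|p|+\sup_{t\ge0}\big(C_\eta|p|t^{1/2}-c_0t^2\big)\le C|p|^2+C\eta|p|+C'_\eta|p|^{4/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Window}]
By compactness of $\cH$ there are $\eta_1>0$ and a finite set $\Pi$ of points $(x,p)$ such that
\begin{equation}\label{Eq:Net}
H'\ge H-\eta_1\ \text{ on }\Pi\quad\Longrightarrow\quad\Phi(H')\le\Phi(H)+\eta .
\end{equation}
Otherwise we would obtain in the limit $H'\ge H$ with $\Phi(H')\ge\Phi(H)+\eta$. Let $n=|\Pi|$. Fix an integer $R$ for which the error in Lemma \ref{L:Ham}(2) is at most $\eta_1/2$.

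(1) For each point of $\Pi$, pick a cube $Q_j$ meeting $\cW_L$ that maximizes $H_{\bA_L,Q_j}$ at that point. Let $U$ be the union of these $n$ cubes. By (\ref{Eq:Net}), $\Phi(H_{\bA_L,\cW_L})\le s$ implies $\Phi(H_{\bA_L,U})\le s+\eta$. There are only $e^{o(L^k)}$ possible sets $U$.

Fix one of them. The components of $\bar U$ have diameter at most $2nR$ and are at mutual distance at least $R$. Translate them by integer vectors into a cube $Q^*$ that depends only on $n$ and $R$, keeping them at distance at least $R$. By stationarity and independence, the law of $H_{\bA_L,U}$ does not change. After the translation it is at most $H_{\bA_L,Q^*}$. Hence
\[
\nu\big(\Phi(H_{\bA_L,\cW_L})\le s\big)\le e^{o(L^k)}\,\nu\big(\Phi(H_{\bA_L,Q^*})\le s+\eta\big).
\]
The last event is closed in $\cF(Q^*)$ by Lemma \ref{L:Ham}(1). Apply Proposition \ref{P:Cost}(2). Extending a field on $Q^*$ by $\bar A$ keeps its cost and increases its Hamiltonian, so the stated bound follows.

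(2) Let $Q=(-R,R)^k$ and $(x,p)\in\Pi$. We claim that $H_{\bA_L,Q}(x,p)\le H_{\max}(x,p)+\eta_1/2$ almost surely, for all large $L$. If not, there are $L_n\to\infty$ and fields $A_n$ in the corresponding supports that violate this bound. A limit point $A$ has $H_{A,Q}(x,p)>H_{\max}(x,p)$. This contradicts Proposition \ref{P:Cost}(3) and Lemma \ref{L:Ham}(1). By stationarity the claim holds for all $Q_j$. Lemma \ref{L:Ham}(2) and (\ref{Eq:Net}) complete the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:Finite}}\label{A:Finite}
Put $\theta=\epsilon/(\delta L)\to1$. The generator of $Z$ is $N\mathcal L$, where $\mathcal L=\theta^2(2\mu(Lz))^{-1}\nabla\cdot a(Lz)\nabla$. For fixed $(x,p)$, let
\[
U_{x,p}(z)=p\cdot\Big(\frac\epsilon\delta b(Lz)+c(x,Lz)\Big)+\frac12|\sigma(x,Lz)^Tp|^2,\qquad|U_{x,p}|\le CL .
\]
Let $\mathcal G=\mathcal L+U_{x,p}$, with Dirichlet conditions in a cube $\cW$ whose side is at least $1$ and at most $e^{o(N)}$. This operator is self-adjoint in $L^2(\mu(Lz)dz)$. Integrating the term with $b$ by parts shows that its quadratic form is the numerator of (\ref{Eq:H}) for $\bA_L$, with $\theta\nabla\psi$ in place of $\nabla\psi$. Nearly maximizing normalized functions have bounded gradient. So its top eigenvalue is $H_{\bA_L,\cW}(x,p)+o(1)$.

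\emph{Two semigroup bounds.} Over a time $1/L$ the Feynman--Kac weight is bounded. So (\ref{Eq:Aronson}) gives $\|e^{\mathcal G/L}\|_{2\to\infty}\le CL^{k/4}$. The spectral theorem and $\log L=o(N)$ now give, for $t\le T$,
\begin{equation}\label{Eq:FKup}
\sup_z\,e^{Nt\mathcal G}1(z)\le\exp\big\{N\big(tH_{\bA_L,\cW}(x,p)+o(1)\big)\big\}.
\end{equation}

Next take $\cW=Q$ fixed, and a cube $Q'\Subset Q$ of side at least $1$. Let $\mathsf k^+$, $\mathsf k^0$ and $\mathsf k^-$ be the Dirichlet kernels at time $1$ of $\mathcal L+U_{x,p}$, $\mathcal L$ and $\mathcal L-U_{x,p}$. The Cauchy--Schwarz inequality in the Feynman--Kac formula gives $(\mathsf k^0)^2\le\mathsf k^+\mathsf k^-$. The top eigenvalue of $\mathcal L-U_{x,p}$ is bounded above, by Young's inequality, so $\mathsf k^-\le CL^{k/2}$. As $\mathsf k^0$ is bounded below on $Q'\times Q'$, we get $\mathsf k^+\ge c_0L^{-k/2}$ there.

Let $\psi\ge0$ be the normalized ground state in $Q'$, with eigenvalue $\lambda'$. We have $\|\psi\|_\infty\le CL^{k/4}$, and therefore $\langle1,\psi\rangle\ge c_0L^{-k/4}$. For $z\in Q'$ and fixed $t>0$,
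\begin{equation}\label{Eq:FKlow}
e^{Nt\mathcal G}\mathbf 1_{Q'}(z)\ge c_0L^{-k/2}e^{(Nt-1)\lambda'}\langle1,\psi\rangle^2\ge\exp\big\{N\big(tH_{\bA_L,Q'}(x,p)-o(1)\big)\big\}.
\end{equation}

\emph{Part (1).} By (\ref{Eq:Aronson}), $Z$ leaves a cube of side $N^2$ around its starting point before time $T$ with probability superexponentially small in $N$. For the potential $p\cdot\frac\epsilon\delta b$ the top eigenvalue is at most $C|p|^2$. The argument for (\ref{Eq:FKup}) then bounds $\EE e^{Np\cdot(\Xi_t-\Xi_{t'})}$, restricted to paths that stay in the cube, by $e^{N(C|p|^2h+o(1))}$ when $0\le t-t'\le h$.

Apply Chebyshev's inequality in each coordinate direction, with $|p|$ of order $\rho/h$. Sum over the $e^{o(N)}$ pairs of points of a grid of mesh $L^{-2}$. Between grid points $\Xi$ moves by $O(1/L)$, so the bound for $\Xi$ follows. For $X$, the remaining drift is bounded and the martingale part is handled by the exponential martingale inequality.

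\emph{Part (2).} It suffices to argue along a sequence of parameters, environments and starting points for which $H_{\bA_L,\cW}\to H$ in $\cH$. By (1), $X$ is exponentially tight. So it is enough to show that, for every continuous $\phi$,
\[
\lim_{\rho\downarrow0}\limsup N^{-1}\log\PP(\|X-\phi\|_\infty\le\rho)\le-S_H(\phi).
\]
By (\ref{Eq:Aronson}) we may restrict to the event that $Z$ stays in $\cW$. Let $p_t$ be a step function, and let $(t_i)$ be a partition that contains its jumps. We have
\[
N\int p_t\cdot dX_t=\log\mathcal E+N\int U_{X_t,p_t}(Z_t)\,dt,
\]
where $\mathcal E$ is the stochastic exponential of $\sqrt N\int p_t\cdot\sigma\,dW_t$. Since $W$ is independent of $Y$, $\EE[\mathcal E\mid Y]=1$.

Let $\omega$ be the largest oscillation of $\phi$ on an interval of the partition. On $\{\|X-\phi\|_\infty\le\rho\}$, replacing $\int p\cdot dX$ by $\int p\cdot d\phi$ makes an error of at most $C\rho$. Replacing $X_t$ by $\phi_{t_i}$ inside $U$ makes an error of at most $C(\rho+\omega)$. The constant depends on $p_t$ but not on the partition. The Markov property and (\ref{Eq:FKup}) therefore bound the limit superior by
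\[
-\int p_t\cdot d\phi_t+\sum_i(t_{i+1}-t_i)H(\phi_{t_i},p_{t_i})+C(\rho+\omega).
\]
Let $\rho\downarrow0$, refine the partition, and optimize over $p_t$ using (\ref{Eq:Action}).

\emph{Part (3).} Arguing by contradiction, it suffices to consider sequences with $\bA_L\to A$ in $\cF(Q)$, $Z_0\in[-1,1]^k$ and $X_0\to\phi_0$, and to prove that
\begin{equation}\label{Eq:LocalLow}
\liminf N^{-1}\log\PP(\|X-\phi\|_\infty<\rho)\ge-S_{H_{A,Q}}(\phi)\qquad\text{for }\phi\in H^1,\ \rho>0 .
\end{equation}
Take a grid $t_i=ih$ on $[0,T]$. Let $\tilde X$ start at $\phi_0$ and solve the first equation of (\ref{Eq:Main}) with the slow argument of $c$ and $\sigma$ frozen at $\phi_{t_i}$ on $[t_i,t_{i+1})$. Given $Y$, its increments $\Delta_i\tilde X$ are independent and Gaussian.

We apply (\ref{Eq:FKup}), (\ref{Eq:FKlow}) and Lemma \ref{L:Ham}(1), and then let $Q'\uparrow Q$. Since $C_c^\infty(Q)$ is dense in $H_0^1(Q)$, we have $H_{A,Q'}\uparrow H_{A,Q}$, and so
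\[
N^{-1}\log\EE\Big[e^{N\sum_ip_i\cdot\Delta_i\tilde X};\ Z\text{ stays in }Q\Big]\to h\sum_iH_{A,Q}(\phi_{t_i},p_i).
\]
The limit is finite and differentiable. Apply the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} to the law conditioned on staying in $Q$. For every $\rho'>0$ it gives
\[
\liminf N^{-1}\log\PP\Big(\max_i|\tilde X_{t_i}-\phi_{t_i}|<\rho'\Big)\ge-h\sum_iH_{A,Q}^\star(\phi_{t_i},\Delta_i\phi/h).
\]
As $h\downarrow0$ the right side tends to $-S_{H_{A,Q}}(\phi)$, because the difference quotients converge to $\dot\phi$ in $L^2$. The bound of part (1) applies to $\tilde X$. So for small $h$ we may replace the event on the left by $\{\|\tilde X-\phi\|_\infty<3\rho'\}$, and we may assume that $\phi$ oscillates by at most $\rho'$ on each grid interval.

It remains to compare $X$ with $\tilde X$. The singular drift cancels in $\Delta=X-\tilde X$. Until $|\tilde X-\phi|$ reaches $3\rho'$, the drift of $\Delta$ is bounded by $C(\rho'^2+|\Delta|^2)^{1/2}$, and its diffusion coefficient by $\sqrt\epsilon$ times the same quantity. It\^o's formula for $(\rho'^2+|\Delta|^2)^N$, as in \cite[Lemma 5.6.18]{DZ}, shows that $|\Delta|$ reaches $\rho/2$ before that time with probability at most
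\[
\exp\Big\{N\Big(C+\log\frac{\rho'^2+|\Delta_0|^2}{\rho'^2+\rho^2/4}\Big)\Big\}.
\]
Since $\Delta_0\to0$, we can choose $\rho'<\rho/6$ so small that this is at most $\exp\{-N(S_{H_{A,Q}}(\phi)+1)\}$. Letting $h\downarrow0$ proves (\ref{Eq:LocalLow}). \qed

\end{document}
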